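\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}

\title{A Short Proof for Service Exchange Networks:\\ Fairness, Stability, and Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nodes of a graph give their idle resources to their neighbors. Georgiadis, Iosifidis and Tassiulas proved that the max-min fair outcome of this exchange is also its only competitive equilibrium outcome, that no coalition can improve on it, and that it arranges the nodes in pairs of levels with reciprocal exchange ratios. We give a short, self-contained proof of all these statements. It rests on one test: an allocation is max-min fair exactly when the exchange ratios at the two ends of every link have product at least one. An equilibrium that passes the test is read off from the minimum of an explicit function of one variable per link. The rest follows by adding up resources. No graph decomposition, flow theorem, duality theorem or induction is needed.
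\end{abstract}

\section{Introduction}

\textbf{Motivation}. In bandwidth sharing and similar barter systems, a user can serve only its neighbors, and it is repaid in service. Georgiadis, Iosifidis and Tassiulas \cite{GIT15} examined three questions about such systems.

\emph{Fairness}. Which allocations balance, in the max-min sense, the ratios of received to offered resource?

\emph{Competition}. Can every node trade only with the neighbors that offer it the best terms, and what does it then receive?

\emph{Cooperation}. Can a group of nodes gain by leaving the system and trading internally?

Their main result is that one vector of ratios is fair, is the only equilibrium vector, and withstands every coalition. Their proof identifies the lowest and highest levels of this vector, removes them, and repeats. It then cancels cycles to obtain an equilibrium, and treats coalitions through a system of inequalities indexed by the levels. Other treatments use polymatroids \cite{GIT17}, or a bottleneck decomposition together with maximum flows \cite{WZ07,YZ19}. These arguments also work through the levels.

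\medskip
\noindent\textbf{Methodology and Contributions}. We construct the equilibrium first, and the levels appear only as a consequence. The proof has three parts.

(\textbf{i}) We place a single weight on each undirected link and minimize an entropy of the weighted degrees. A derivative in one variable shows that the minimizer yields an equilibrium.

(\textbf{ii}) We show that fairness is equivalent to the inequality $\rho_i\rho_j\ge1$ on every link, where $\rho_i$ is the exchange ratio of node $i$. The level structure is a restatement of this test.

(\textbf{iii}) We obtain strong stability by summing the test over a coalition, with weights $1/\sqrt{\rho_i}$.

This proves Theorems 1--5 of \cite{GIT15} in full, for all graphs and endowments considered there. The only outside facts used are elementary calculus and the existence of a minimum of a continuous function on a compact set.

Sec.~\ref{sec:model} sets up the model. Sec.~\ref{sec:lex} treats fair allocations and Sec.~\ref{sec:games} the two games, whose proofs are in the Appendix. Sec.~\ref{sec:examples} gives examples, Sec.~\ref{sec:related} credits earlier work, and Sec.~\ref{sec:concl} concludes.

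\section{Model and Problem Statement}\label{sec:model}

We use the model of \cite{GIT15}. Let $G=(\cN,\cE)$ be a finite simple undirected graph without isolated nodes. It need not be connected. Node $i$ has neighbor set $\cN_i$ and endowment $D_i>0$. An \emph{allocation} $\bm d$ specifies the amount $d_{ij}\ge0$ that $i$ gives to $j$, with $d_{ij}=0$ for $j\notin\cN_i$ and $\sum_j d_{ij}=D_i$. The \emph{received resource} and the \emph{exchange ratio} of node $i$ are
\[
r_i=\sum_j d_{ji},\qquad \rho_i=r_i/D_i .
\]
Every allocation satisfies $\sum_i r_i=\sum_i D_i$. Quantities belonging to a second allocation $\hat{\bm d}$ carry a hat.

\subsection{Fairness Framework}

Let $\phi(\bm\rho)$ list the entries of $\bm\rho$ from smallest to largest. Write $\bm\rho\succ\hat{\bm\rho}$ if $\phi(\bm\rho)$ and $\phi(\hat{\bm\rho})$ differ, and $\phi(\bm\rho)$ is larger at the first position where they do.

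\begin{definition}[Lex-optimality]
An allocation $\bm d$ is \emph{lex-optimal}, or max-min fair, if $\bm\rho\succ\hat{\bm\rho}$ for every allocation $\hat{\bm d}$ with $\hat{\bm\rho}\ne\bm\rho$.
\end{definition}

\subsection{Coalitional Framework}

A coalition $\cS\subseteq\cN$ may choose any allocation on the induced subgraph $G_\cS$. Members that are isolated in $G_\cS$ give and receive nothing.

\begin{definition}[Stability]
An allocation $\bm d$ is \emph{strongly stable} if no coalition $\cS$ has an allocation $\hat{\bm d}$ with $\hat r_i\ge r_i$ for all $i\in\cS$, strictly for some $i$. It lies in the \emph{core} if no nonempty coalition can achieve $\hat r_i>r_i$ for all its members.
\end{definition}

\subsection{Competitive Framework}

\begin{definition}[Exchange equilibrium]\label{def:eq}
An allocation $\bm d$ is an \emph{exchange equilibrium} if, for all $i\in\cN$ and $j\in\cN_i$,
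\begin{enumerate}
\item[(a)] $d_{ji}=\rho_i d_{ij}$, and
\item[(b)] $d_{ji}>0$ implies $\rho_j=\min_{k\in\cN_i}\rho_k$.
\end{enumerate}
\end{definition}

We call an allocation \emph{reciprocal} if it satisfies (a).

\section{Lex-optimal Allocations}\label{sec:lex}

\textbf{Properties}. The whole argument is organized around the following \emph{link test}:
\begin{equation}\label{eq:test}
\rho_i\rho_j\ge1\qquad\text{for every link }\{i,j\}\in\cE. \tag{$*$}
\end{equation}

\begin{theorem}\label{thm:test}
Lex-optimal allocations exist, and they all have the same ratio vector $\bm\rho^*$. An allocation is lex-optimal if and only if it satisfies \eqref{eq:test}.
\end{theorem}

Given any allocation, let $l_1<\dots<l_K$ be the distinct values of its ratios, and let $\cL_k=\{i:\rho_i=l_k\}$. Put $k'=K+1-k$. For $k\le K/2$, put $\cQ_k=\cL_k\cup\cL_{k+1}\cup\dots\cup\cL_{k'}$. The next statement contains Theorems 1--3 and the structure in Corollary 2 of \cite{GIT15}.

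\begin{theorem}\label{thm:levels}
An allocation is lex-optimal if and only if, for every $1\le k\le K/2$:
\begin{enumerate}
\item $\cL_k$ is an independent set of $G_{\cQ_k}$;
\item the set of neighbors of $\cL_k$ in $G_{\cQ_k}$ is $\cL_{k'}$;
\item $l_k\,l_{k'}=1$;
\item $\sum_{i\in\cL_k}r_i=\sum_{i\in\cL_{k'}}D_i$.
\end{enumerate}
In that case each level $\cL_k$, $1\le k\le K$, gives only to $\cL_{k'}$, the set $\bigcup_{k\le K/2}\cL_k$ is independent in $G$, and for odd $K$ the middle level has ratio $1$. In particular, an allocation with $K=1$ is lex-optimal and has $l_1=1$.
\end{theorem}

\subsection{Analysis and Discussion}

In an equilibrium, two trading nodes have $\rho_i\rho_j=1$ and $d_{ji}=\rho_id_{ij}$. Hence
\[
\sqrt{\rho_i}\,d_{ij}=\sqrt{\rho_j}\,d_{ji}.
\]
So if the resource of node $i$ is priced at $p_i=\sqrt{\rho_i}$, equal values cross each link in the two directions. This suggests taking that common value as the unknown. We then need a function whose derivative along the link $\{i,j\}$ is $\log(p_ip_j)$, and Lemma~\ref{lem:exist} supplies it. The proofs below do not rely on this motivation.

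\subsection{Proofs of Theorems}

\begin{lemma}\label{lem:exist}
Some reciprocal allocation satisfies \eqref{eq:test}.
\end{lemma}

\begin{proof}
Give each link one weight $x_{ij}=x_{ji}\ge0$, with no other constraint, and set
\[
p_i=\frac1{D_i}\sum_{j\in\cN_i}x_{ij},\qquad
F(\bm x)=\sum_i D_i\,(p_i\log p_i-p_i),
\]
where $0\log0=0$. The function $p\log p-p$ is continuous on $[0,\infty)$, is bounded below, and tends to $\infty$ with $p$. Since $x_{ij}\le D_ip_i$, we have $F(\bm x)\to\infty$ as $\|\bm x\|\to\infty$. Thus $F$ has a minimizer $\bm x$.

The right derivative of $F$ in $x_{ij}$ is $\log p_i+\log p_j$, which is $-\infty$ if $p_i$ or $p_j$ vanishes. At the minimizer it is nonnegative, and it is zero if $x_{ij}>0$. Therefore
\begin{equation}\label{eq:foc}
p_ip_j\ge1\ \text{ on every link, with equality if }x_{ij}>0 .
\end{equation}
In particular all $p_i$ are positive. Define $d_{ij}=x_{ij}/p_i$. Then $\sum_jd_{ij}=D_i$, so $\bm d$ is an allocation. By \eqref{eq:foc},
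\[
d_{ji}=x_{ij}/p_j=p_i\,x_{ij}=p_i^2\,d_{ij}.
\]
Summing over $j$ gives $\rho_i=p_i^2$. So $\bm d$ is reciprocal, and \eqref{eq:foc} gives \eqref{eq:test}.
\end{proof}

\begin{lemma}\label{lem:tight}
If $\bm d$ satisfies \eqref{eq:test} and $d_{ij}>0$, then $\rho_j=1/\rho_i=\min_{k\in\cN_i}\rho_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:test}, all ratios are positive, and every term on the left of
\[
\sum_{i,j}d_{ij}\Big(\rho_i-\frac1{\rho_j}\Big)=\sum_i r_i-\sum_jD_j=0
\]
is nonnegative. So every term vanishes, and $d_{ij}>0$ forces $\rho_j=1/\rho_i$. By \eqref{eq:test}, no neighbor of $i$ has a smaller ratio.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:test}}]
Let $\bm d$ satisfy \eqref{eq:test}, and let $\hat{\bm d}$ be an allocation with $\hat{\bm\rho}\ne\bm\rho$. Put
\[
t=\min\{\rho_i:\hat\rho_i\ne\rho_i\},\qquad \cA=\{i:\rho_i\le t\}.
\]
By Lemma~\ref{lem:tight}, under $\bm d$ every node with a neighbor in $\cA$ gives its whole endowment to $\cA$. No allocation can deliver more, so $\sum_{i\in\cA}\hat r_i\le\sum_{i\in\cA}r_i$. The two vectors differ on $\cA$, so some $j\in\cA$ has $\hat\rho_j<\rho_j$. By the choice of $t$, we have $\rho_j=t$.

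Suppose $m$ nodes have $\rho_i<t$. These nodes keep their ratios under $\hat{\bm d}$, and $j$ is one more node with $\hat\rho_j<t$. Hence $\phi(\hat{\bm\rho})\le\phi(\bm\rho)$ in the first $m$ positions, and $\phi(\hat{\bm\rho})_{m+1}<t=\phi(\bm\rho)_{m+1}$. Thus $\bm\rho\succ\hat{\bm\rho}$, and $\bm d$ is lex-optimal.

By Lemma~\ref{lem:exist}, such a $\bm d$ exists. Call its ratio vector $\bm\rho^*$. Any other ratio vector is beaten by $\bm\rho^*$, so every lex-optimal allocation has ratio vector $\bm\rho^*$ and therefore satisfies \eqref{eq:test}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:levels}}]
Let $\bm d$ be lex-optimal, so that \eqref{eq:test} holds. Every node gives to some neighbor, so by Lemma~\ref{lem:tight} the map $l\mapsto1/l$ permutes $\{l_1,\dots,l_K\}$. It reverses the order, so
\begin{equation}\label{eq:mirror}
l_k\,l_{k'}=1\qquad(1\le k\le K).
\end{equation}
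This gives Property 3 and the value of the middle level. By \eqref{eq:test} and Lemma~\ref{lem:tight}, a node of $\cL_k$ has neighbors only in levels of index at least $k'$, and it gives only to $\cL_{k'}$.

Now let $k\le K/2$. The first fact shows that all neighbors of $\cL_k$ in $\cQ_k$ lie in $\cL_{k'}$. The second shows that every node of $\cL_{k'}$ gives its whole endowment to $\cL_k$, and that no other node gives to $\cL_k$. Properties 1, 2 and 4 follow. The nodes in the levels $k\le K/2$ have ratios below $1$, so by \eqref{eq:test} no two of them are adjacent.

Conversely, assume Properties 1--4. Multiplying Property 4 by $l_{k'}$ and using Property 3 gives $\sum_{i\in\cL_k}D_i=\sum_{i\in\cL_{k'}}r_i$. So each pair $\cL_k\cup\cL_{k'}$ with $k\le K/2$ receives exactly its total endowment. If $K$ is odd, the remaining middle level must do so too, and its ratio is $1$. Hence \eqref{eq:mirror} holds.

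Consider a link between $\cL_a$ and $\cL_b$, where $a\le b$. If $b<a'$, then $a\le K/2$ and the link lies in $G_{\cQ_a}$, contrary to Property 1 or 2. So $b\ge a'$ and $l_al_b\ge l_al_{a'}=1$. This is \eqref{eq:test}, and Theorem~\ref{thm:test} applies.
\end{proof}

\section{Game-theoretic Analysis}\label{sec:games}

\subsection{Coalitional Game}

The following is Theorem 4 of \cite{GIT15}.

\begin{theorem}\label{thm:stable}
Every lex-optimal allocation is strongly stable, and hence lies in the core.
\end{theorem}

\noindent\textbf{Analysis and Discussion}. Value a unit received by node $j$ at $1/\sqrt{\rho^*_j}$. By the link test, a unit supplied by node $i$ is then worth at most $\sqrt{\rho^*_i}$, whichever neighbor gets it. The fair allocation already pays each node this much for its whole endowment, so no coalition can produce a surplus.

\subsection{Competitive Market}

The following is Theorem 5 of \cite{GIT15}.

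\begin{theorem}\label{thm:eq}
An exchange equilibrium exists. An allocation is an exchange equilibrium if and only if it is reciprocal and lex-optimal. In particular, $\bm\rho^*$ is the only equilibrium ratio vector.
\end{theorem}

\noindent\textbf{Analysis and Discussion}. In \cite{GIT15} this theorem is phrased for reciprocal allocations in which $\rho_j\ge1/\rho_i$ whenever $i$ gives nothing to its neighbor $j$. Reciprocity forces $\rho_i\rho_j=1$ on the links that carry resource, so these are exactly the reciprocal allocations satisfying \eqref{eq:test}. The two formulations therefore agree.

\section{Numerical Examples}\label{sec:examples}

Take the path $1$--$2$--$3$--$4$ with endowments $(4,1,2,2)$. The weights $(x_{12},x_{23},x_{34})=(2,0,2)$ give $\bm p=(\frac12,2,1,1)$ and satisfy \eqref{eq:foc}. The resulting allocation has $d_{12}=4$, $d_{21}=1$ and $d_{34}=d_{43}=2$, so $\bm\rho=(\frac14,4,1,1)$. The products along the three links are $1$, $4$ and $1$, which certifies fairness and stability.

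Next take a triangle with unit endowments. Passing one unit around the cycle gives every node ratio $1$. This allocation is lex-optimal but not reciprocal. Thus optimizing a function of the received resources over all allocations need not produce an equilibrium. The minimizer of $F$ puts weight $\frac12$ on each link and gives the equilibrium directly.

\section{Related Works}\label{sec:related}

Theorems \ref{thm:levels}--\ref{thm:eq} are due to Georgiadis, Iosifidis and Tassiulas \cite{GIT15}, who take the existence and uniqueness of $\bm\rho^*$ from \cite{RL07}. Their later paper \cite{GIT17} derives the level structure from lexicographically optimal polymatroid bases, a theory due to Fujishige \cite{Fuj80}. Earlier, Wu and Zhang \cite{WZ07} had constructed the equilibrium, with its reciprocal pairs of levels, from a bottleneck decomposition and maximum flows. Our prices are theirs, rescaled on each pair of levels. Yan and Zhu \cite{YZ19} showed that this construction is lex-optimal by checking the characterization of \cite{GIT15}. Chan and Xue \cite{CX25} connect locally maximin allocations, proportional response and market equilibrium through a symmetric density decomposition.

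The closest work in method is on convex programs for linear markets. Our entropy objective is that of Shmyrev \cite{Shm09}, found independently by Birnbaum, Devanur and Xiao \cite{BDX11}. Tsoukatos \cite{Tso17} discusses it, along with the Eisenberg--Gale program, for the present model. There the variables are directed allocations with prescribed endowments, so the cyclic allocation of Sec.~\ref{sec:examples} is optimal and reciprocity needs a further argument. Devanur, Garg and V\'egh \cite{DGV13} use money flows and a relative entropy to prove existence of equilibria in general linear exchange markets. Their proof requires an inductive analysis of Lagrange multipliers. Our change is to use one nonnegative variable per undirected link and to drop all other constraints. Reciprocity and the link test then both come from the first-order condition.

Two further steps are standard. The threshold set in the proof of Theorem~\ref{thm:test} is the usual way to pass from local balance to global optimality \cite{Fuj80,Haj90}. The proof of Theorem~\ref{thm:stable} is the classical budget argument that places competitive allocations in the core \cite{DS63}. The necessity of \eqref{eq:test} is implicit in \cite{WZ07,GIT15}. We are not aware of an earlier use of \eqref{eq:test} as a complete test for fairness, or of the symmetric minimization in Lemma~\ref{lem:exist}.

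\section{Discussion and Conclusions}\label{sec:concl}

Fairness, stability and equilibrium in this model all reduce to one inequality per link. A single minimization shows that a reciprocal allocation can meet these inequalities, and summation does the rest. The argument depends on links being usable in both directions. We have not addressed the separate questions of computing $\bm\rho^*$ \cite{GIT15,YZ19} or of reaching it by a dynamic policy \cite{WZ07,GIT17}.

\section*{Appendix}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:stable}}]
Let $\bm d$ be lex-optimal, and let $\hat{\bm d}$ be an allocation on $G_\cS$. By \eqref{eq:test}, we have $1/\sqrt{\rho_j}\le\sqrt{\rho_i}$ on every link. Hence
\[
\sum_{j\in\cS}\frac{\hat r_j}{\sqrt{\rho_j}}
=\sum_{i,j\in\cS}\frac{\hat d_{ij}}{\sqrt{\rho_j}}
\le\sum_{i\in\cS}D_i\sqrt{\rho_i}
=\sum_{i\in\cS}\frac{r_i}{\sqrt{\rho_i}} .
\]
So if $\hat r_i\ge r_i$ for all $i\in\cS$, equality holds for all $i\in\cS$.
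\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:eq}}]
Let $\bm d$ be reciprocal and lex-optimal. Such an allocation exists by Lemma~\ref{lem:exist} and Theorem~\ref{thm:test}. If $d_{ji}>0$, then $d_{ij}>0$ by reciprocity, and Lemma~\ref{lem:tight} gives condition (b) of Definition~\ref{def:eq}. So $\bm d$ is an equilibrium.

Conversely, let $\bm d$ be an equilibrium. Fix a node $i$ and choose $j$ with $d_{ij}>0$. Condition (a), applied at $j$ and then at $i$, gives
\[
d_{ij}=\rho_jd_{ji}=\rho_j\rho_i\,d_{ij}.
\]
Thus $d_{ji}>0$ and $\rho_i\rho_j=1$. By (b), every $k\in\cN_i$ satisfies $\rho_i\rho_k\ge\rho_i\rho_j=1$. This is \eqref{eq:test}, so $\bm d$ is lex-optimal by Theorem~\ref{thm:test}.
\end{proof}

\end{document}
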